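\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\ep}{\varepsilon}
\newcommand{\mn}{\medskip\noindent}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Limit laws for tumor progression\\ with an arbitrary fitness distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The selective advantage of a driver mutation varies from one mutation to the next, and little is known about its distribution. Durrett, Foo, Leder, Mayberry, and Michor modeled this variation by a branching process in which each mutation adds a random amount to the birth rate. They found a stable limit law for the number of cells with $k$ mutations when the increments have a bounded density that is continuous and positive at a finite upper endpoint. We find the limit for every $k$ and every increment distribution. A stable limit occurs if and only if the distribution is bounded and has no atom at its upper endpoint. For every unbounded distribution, the logarithm of the number of cells follows an explicit curve with a Gumbel time shift. As a consequence we prove the conjecture of Durrett et al.\ on the super-exponential growth of the $k$th generation, and identify its constants. We also give a necessary and sufficient condition for the total population to explode, and find its growth rate when it does not.
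\end{abstract}

\section{Introduction}

A tumor progresses as its cells acquire heritable changes that let them multiply faster. The sizes of these advantages are hard to measure, and even for microbes there is no agreement on the shape of their distribution. Extreme value arguments favor an exponential tail (Orr, 2003), while some experiments point to bounded support (Rokyta et al., 2008). It is therefore useful to know which predictions of a model hold whatever the distribution may be.

We study the model of Durrett, Foo, Leder, Mayberry, and Michor (2010), referred to below as DFLMM. A cell with $k$ mutations has type $k$, and $Z_k(t)$ counts these cells at time $t$. Type-0 cells have birth rate $a_0$ and death rate $b_0<a_0$, and their number is taken to be $Z_0(t)=V_0e^{\lambda_0t}$, where $\lambda_0=a_0-b_0$ and $V_0>0$. In addition to its ordinary births, each type-$(k-1)$ cell produces a type-$k$ cell at rate $u_k>0$. The mutant has death rate $b_0$, and its birth rate exceeds that of its parent by an independent copy of a random variable $X>0$ with law $\nu$. Ordinary offspring inherit the rates of their parent. We write
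$$
b=\sup\operatorname{supp}\nu\in(0,\infty],\qquad H(x)=-\log P(X\ge x),\qquad \lambda_i=\lambda_0+ib\quad(i\ge1).
$$

Durrett and Moseley (2010) analyzed deterministic increments. The main result of DFLMM, their Theorem 5, assumes that
$$
b<\infty\text{ and $\nu$ has a bounded density $g$ that is continuous and positive at $b$.}\leqno(\ast)
$$
It states that $t^{k+p_k}e^{-\lambda_kt}Z_k(t)$ converges in distribution to a one-sided stable law of index $\lambda_0/\lambda_k$, where $k+p_k=\sum_{i=0}^{k-1}\lambda_k/\lambda_i$. For unbounded increments, DFLMM treated the first generation when $P(X>x)=x^\beta e^{-\gamma x^\alpha}$ with $\alpha$ a positive integer, and left the growth of later generations as a conjecture.

Later work on the model concerns heterogeneity (Durrett et al., 2011) and escape times (Foo et al., 2014). Nicholson et al.\ (2023) allowed arbitrary deterministic growth rates along the mutational path. For families with independent bounded growth rates, which corresponds to $k=1$ here, Dereich et al.\ (2017) and Mailler et al.\ (2021) found the law of the largest family under extreme value assumptions of Weibull or Gumbel type. Park et al.\ (2023) studied unbounded fitness in a discrete time model where the fitness of a mutant does not depend on that of its parent. For $k\ge2$ and continuous $\nu$, we know of no earlier limit law outside $(\ast)$, and no proof of the conjecture.

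In this paper we make no assumption on $\nu$. The normalization of $Z_k(t)$ comes from one recursion. For $\lambda>0$ and $z\ge0$ let
\begin{equation}\label{clock}
T_0(\lambda,z)=\frac z\lambda,\qquad T_j(\lambda,z)=-\frac1\lambda\log E\exp\bigl(-\lambda T_{j-1}(\lambda+X,z)\bigr).
\end{equation}
By Lemma \ref{Lclock} below, $T_k(\lambda_0,\cdot)$ is an increasing bijection of $[0,\infty)$. We denote its inverse by $L_k$.

To motivate \eqref{clock}, think of $T_j(\lambda,z)$ as the time that a cell with net growth rate $\lambda$ needs to produce $e^z$ descendants with $j$ further mutations. A mutant with increment $x$ reaches this target by time $t$ if it is born before $t-T_{j-1}(\lambda+x,z)$. A population of size $e^{\lambda s}$ produces on the order of $e^{\lambda t}E\exp(-\lambda T_{j-1}(\lambda+X,z))$ such mutants, and this quantity equals 1 at $t=T_j(\lambda,z)$. Recursions of a similar form are familiar from the probability cascades of Ruelle (1987).

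\subsection{Bounded distributions}

When $b<\infty$, define
$$
c_{h,i}=\frac{\pi}{\lambda_i\sin(\pi\lambda_{i-1}/\lambda_i)}\Bigl(\frac{\lambda_i}{\lambda_i+b_0}\Bigr)^{b/\lambda_i},\qquad
A_k=\prod_{i=1}^k(u_ic_{h,i})^{\lambda_0/\lambda_{i-1}}.
$$
These are the constants of Durrett and Moseley (2010). They depend on $\nu$ only through $b$.

\begin{theorem}\label{Tbdd}
Let $b<\infty$ and $k\ge1$.

(i) If $\nu(\{b\})=0$, then for $\theta\ge0$, as $t\to\infty$,
$$
E\exp\bigl(-\theta e^{-L_k(t)}Z_k(t)\bigr)\to\exp\bigl(-V_0A_k\theta^{\lambda_0/\lambda_k}\bigr).
$$

(ii) If $\nu(\{b\})>0$, then $e^{-\lambda_kt}Z_k(t)$ converges in probability to a strictly positive limit with finite mean.
\end{theorem}

Part (ii) is essentially the known behavior for deterministic increments, and is included to show that (i) is sharp. In part (i), $\nu$ may be singular or discrete, and it need not lie in any extreme value domain of attraction. The next result expresses the normalization through the single function
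$$
G(s)=-\log Ee^{-s(b-X)},
$$
which satisfies $G(s)\to\infty$ and $G(s)=o(s)$ in case (i).

\begin{theorem}\label{Tnorm}
If $b<\infty$ and $\nu(\{b\})=0$, then
$$
L_k(t)=\lambda_kt-\sum_{i=0}^{k-1}\frac{\lambda_k}{\lambda_i}\,G\Bigl(\frac{\lambda_it}{\lambda_k}\Bigr)+O\Bigl(\frac{G(t)^2}t\Bigr).
$$
\end{theorem}

The sum is always the leading correction to exponential growth, and the error tends to 0 when $G(t)=o(\sqrt t)$. For example, if $P(X>b-\ep)\sim c\ep^\beta$ as $\ep\downarrow0$, with $c,\beta>0$, then $e^{-G(s)}\sim c\,\Gamma(1+\beta)s^{-\beta}$, so
$$
e^{L_k(t)}\sim\frac{e^{\lambda_kt}}{t^{\beta(k+p_k)}}\prod_{i=0}^{k-1}\Bigl(c\,\Gamma(1+\beta)(\lambda_k/\lambda_i)^\beta\Bigr)^{\lambda_k/\lambda_i}.
$$
Taking $\beta=1$ and $c=g(b)$ recovers the limit theorem of DFLMM.

\subsection{Unbounded distributions}

When $b=\infty$, the fluctuations are best measured along the time axis. Nonlinear normalizations of this kind go back to Darling's (1952) work on sums with slowly varying tails.

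\begin{theorem}\label{Tunb}
If $b=\infty$, then for every $k\ge1$ and $y\in\mathbb R$,
\begin{equation}\label{gumbel}
P\bigl(\log Z_k(t)\le L_k(t+y)\bigr)\to\exp\Bigl(-\frac{u_1V_0}{\lambda_0}e^{-\lambda_0y}\Bigr).
\end{equation}
Moreover, $T_k(\lambda_0,\log Z_k(t))=t+O(\log t)$ almost surely.
\end{theorem}

No moment of $X$ is required. The limit does not depend on $k$ or $\nu$, and the rates $u_2,\dots,u_k$ appear on neither side of \eqref{gumbel}. Together, Theorems \ref{Tbdd} and \ref{Tunb} give the exact range of validity of the stable limit.

\begin{corollary}\label{Ciff}
Let $k\ge1$. There is a deterministic $N(t)>0$ such that $Z_k(t)/N(t)$ converges in distribution to a one-sided stable law with index in $(0,1)$ if and only if $b<\infty$ and $\nu(\{b\})=0$.
\end{corollary}

Let $q(k)=\sum_{j=0}^k\alpha^{-j}$. Conjecture 1 of DFLMM asserts that $t^{-q(k)}\log Z_k(t)$ converges to a constant when the tail of $X$ is $x^\beta e^{-\gamma x^\alpha}$. We prove this under a weaker hypothesis and find the fluctuations. Here $\Rightarrow$ denotes convergence in distribution.

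\begin{theorem}\label{Tconj}
Suppose that $H(x)\sim\gamma x^\alpha$ as $x\to\infty$, where $\alpha,\gamma>0$. Then for every $k\ge1$, almost surely,
$$
\frac{\log Z_k(t)}{t^{q(k)}}\to c_k=\lambda_0^{\alpha^{-k}}\gamma^{1-q(k)}\prod_{j=0}^k\Bigl(\frac{\alpha^{-j}}{q(k)}\Bigr)^{\alpha^{-j}}.
$$
If $\xi$ has the distribution function on the right of \eqref{gumbel}, then
$$
\frac{\log Z_k(t)-L_k(t)}{q(k)\,c_k\,t^{q(k)-1}}\Rightarrow\xi.
$$
When $X$ is exponential with rate $\gamma$,
\begin{equation}\label{expcase}
L_k(t)=\frac{\lambda_0}{\gamma^k(k+1)^{k+1}}\Bigl(t+k\gamma+\frac1{2\lambda_0}\log\frac{2\pi k\lambda_0t}{(k+1)^2}+o(1)\Bigr)^{k+1}.
\end{equation}
\end{theorem}

\subsection{The total population}

Results for fixed $k$ do not determine the size $Z(t)=\sum_{k\ge0}Z_k(t)$ of the whole tumor, or even whether it is finite. For $w,y\ge1$ let
$$
\rho(w)=\inf_{0<x\le e^w}\frac{w+H(x)}x,\qquad \Theta(y)=\int_1^y\rho(w)\,dw.
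$$

\begin{theorem}\label{Ttot}
Let $\nu$ be arbitrary, and suppose that $0<\inf_iu_i\le\sup_iu_i<\infty$. If $\Theta(\infty)<\infty$, then almost surely $Z(t)=\infty$ for all large $t$. If $\Theta(\infty)=\infty$, then almost surely $Z(t)<\infty$ for all $t$ and
$$
\Theta(\log\log Z(t))/t\to1.
$$
\end{theorem}

The idea is that a population with growth rate $\ell$ waits about $(\log\ell+H(x))/\ell$ for an increment of size $x$. With the best choice of $x$, raising $w=\log\ell$ by $dw$ takes time $\rho(w)\,dw$.

For every bounded $\nu$ we have $\rho(w)\sim w/b$, and therefore
$$
\log\log Z(t)\sim\sqrt{2bt}.
$$
If $H(x)\sim\gamma x^\alpha$, then $\log\log Z(t)$ is of order $t^{\alpha/(2\alpha-1)}$ for $\alpha>1$, it is asymptotic to $t/\gamma$ for $\alpha=1$, and the population explodes for $\alpha<1$. The closest earlier result that we know is due to Bocharov and Harris (2014). For a nearest neighbor branching random walk with branching rate $\beta|x|$ at $x$, they showed that the logarithm of the rightmost position is asymptotic to $\sqrt{2\beta t}$.

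\medskip
Section \ref{prelim} collects facts about birth and death processes and about \eqref{clock}. Section \ref{recur} contains the induction step shared by the bounded and unbounded cases. Theorems \ref{Tbdd} and \ref{Tnorm} are proved in Section \ref{bdd}, Theorems \ref{Tunb} and \ref{Tconj} and Corollary \ref{Ciff} in Section \ref{unb}, and Theorem \ref{Ttot} in Section \ref{tot}. Section \ref{disc} discusses the results.

\section{Preliminaries}\label{prelim}

The letters $c$ and $C$ denote positive constants that may differ between occurrences. When $b=\infty$ we set $\nu(\{b\})=0$ and $1/\lambda_k=0$ for $k\ge1$. We fix $\delta\in(0,b)$, so that $H(\delta)<\infty$.

The \emph{growth rate} of a cell is its birth rate minus $b_0$. A \emph{clone} consists of a mutant and those of its descendants that have no further mutation. Let $Y^\lambda(s)$ be the size at age $s$ of a clone with growth rate $\lambda\ge\lambda_0$. We use the following standard facts; see Athreya and Ney (1972) or Durrett (2015). The process $W^\lambda(s)=e^{-\lambda s}Y^\lambda(s)$ is a mean one martingale, and its limit satisfies
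\begin{gather}
E\bigl(W^\lambda(\infty)-W^\lambda(s)\bigr)^2=(1+2b_0/\lambda)e^{-\lambda s},\label{var}\\
1-Ee^{-\theta W^\lambda(\infty)}=\psi_\lambda(\theta):=\frac{\lambda\theta}{\lambda+(\lambda+b_0)\theta}.\label{psi}
\end{gather}
Call a cell \emph{immortal} if its line of descent within its own clone never dies out. This has probability $\lambda/(\lambda+b_0)\ge p:=\lambda_0/a_0$. Given that the founder is immortal, the immortal cells of the clone form a Yule process of rate $\lambda$, whose size at time $s$ is geometric with mean $e^{\lambda s}$.

We also use \emph{monotonicity}. Raising birth rates or mutation rates, or suppressing deaths, increases the population of every type in a suitable coupling, since the original process is recovered by discarding cells together with their descendants.

The set $\{x:H(x)>v\}$ is a half-line of $\nu$-measure at most $e^{-v}$. Hence
\begin{equation}\label{Hmom}
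Ee^{\kappa H(X)}\le1/(1-\kappa)\qquad(0<\kappa<1).
\end{equation}

\begin{lemma}\label{Lclock}
$T_j(\lambda,z)$ is nonincreasing in $\lambda$. As a function of $z$ it is a concave increasing bijection of $[0,\infty)$, bounded above by $z/\lambda$. For $j\ge1$ and $x\ge0$,
\begin{equation}\label{onestep}
T_j(\lambda,z)\le H(x)/\lambda+T_{j-1}(\lambda+x,z).
\end{equation}
As $z\to\infty$, we have $T_k(\lambda_0,z)/z\to1/\lambda_k$ and, for each $v\in\mathbb R$,
\begin{equation}\label{slope}
T_k(\lambda_0,z+v)-T_k(\lambda_0,z)\to v/\lambda_k.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $j$. We have $e^{-T_j(\lambda,z)}=(E\zeta^\lambda)^{1/\lambda}$ with $\zeta=e^{-T_{j-1}(\lambda+X,z)}$. Power means increase with the exponent, and $\zeta$ increases with $\lambda$, so $T_j$ is nonincreasing in $\lambda$. H\"older's inequality gives concavity in $z$. Strict increase, the value 0 at $z=0$, and the bound $z/\lambda$ are inherited from $T_{j-1}$. Continuity and unboundedness follow by dominated convergence. Restricting the expectation in \eqref{clock} to $\{X\ge x\}$ gives \eqref{onestep}.

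Iterating \eqref{onestep}, and using $X\le b$ for the lower bound, we find for $0<x<b$ that
$$
z/\lambda_k\le T_k(\lambda_0,z)\le kH(x)/\lambda_0+z/(\lambda_0+kx).
$$
Thus $T_k(\lambda_0,z)/z\to1/\lambda_k$. The slopes of a concave function decrease to the same limit, which proves \eqref{slope}.
\end{proof}

For $j\ge1$ let
$$
\Delta(x)=\Delta_j(\lambda,z,x)=T_j(\lambda,z)-T_{j-1}(\lambda+x,z).
$$
This function is nondecreasing in $x$, and by \eqref{clock} the measure $e^{\lambda\Delta(x)}\nu(dx)$ has total mass 1. Informally, this measure is the law of the increment of a successful mutant, and $\Delta(x)$ is its birth time. The next lemma says that successful mutants have nearly maximal increments and are born late. It takes the place of all regularity assumptions on $\nu$.

\begin{lemma}\label{Ltilt}
Suppose that $\nu(\{b\})=0$, $j\ge1$, $\ell_n\to\lambda\in(0,\infty)$ and $z_n\to\infty$. Put $\Delta_n(x)=\Delta_j(\ell_n,z_n,x)$ and $\nu_n(dx)=e^{\ell_n\Delta_n(x)}\nu(dx)$. Then

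(a) $\Delta_n(x)\to-\infty$ for each $x\in(0,b)$;

(b) if $X_n$ has law $\nu_n$, then $X_n\to b$ and $\Delta_n(X_n)\to\infty$ in probability.
\end{lemma}

\begin{proof}
Consider the statement
$$
T_i(\lambda,z)-T_i(\lambda',z)\to\infty\text{ as }z\to\infty,\text{ for all }0<\lambda<\lambda'.\leqno(D_i)
$$
Clearly $(D_0)$ holds. We show that $(D_{j-1})$ implies (a), (b) and $(D_j)$.

Choose $x'\in(x,b)$. By \eqref{onestep},
$$
\Delta_n(x)\le H(x')/\ell_n-\bigl[T_{j-1}(\ell_n+x,z_n)-T_{j-1}(\ell_n+x',z_n)\bigr].
$$
For large $n$ the intervals $[\ell_n+x,\ell_n+x']$ contain a fixed interval of positive length. The bracket therefore tends to $\infty$ by $(D_{j-1})$ and monotonicity in $\lambda$. This proves (a).

It follows that $\nu_n((0,x])\le e^{\ell_n\Delta_n(x)}\to0$ for $x<b$, so $X_n\to b$. For any $M$,
$$
P(\Delta_n(X_n)\le M)\le\nu_n((0,x])+e^{\ell_nM}\nu((x,\infty)).
$$
Let $n\to\infty$ and then $x\uparrow b$. Since $\nu(\{b\})=0$, this proves (b).

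Finally, let $\lambda'>\lambda$ and take $\ell_n\equiv\lambda$. Since $T_{j-1}(\lambda'+X,z)\le T_{j-1}(\lambda+X,z)$,
$$
\exp\bigl(\lambda'[T_j(\lambda,z_n)-T_j(\lambda',z_n)]\bigr)\ge Ee^{\lambda'\Delta_n(X)}=Ee^{(\lambda'-\lambda)\Delta_n(X_n)}.
$$
The right side tends to $\infty$ by (b), which proves $(D_j)$.
\end{proof}

\section{A recursion for the Laplace transforms}\label{recur}

Fix $k\ge1$. As in DFLMM, we decompose the population according to its first mutation. For $0\le j<k$ and $\lambda\ge\lambda_0$, start with one cell of type $k-j$ and growth rate $\lambda$, and let $Y_j^\lambda(t)$ be the number of type-$k$ cells at time $t$. All processes are taken to vanish at negative times. For $z\ge0$ and $r\in\mathbb R$ put
$$
h_j(\lambda,z,r)=1-E\exp\bigl(-e^{-z}Y_j^\lambda(T_j(\lambda,z)+r)\bigr).
$$
Let $\mathbf 1$ be the indicator of $[0,\infty]$. For $1\le j\le k$, and for $W=W^\lambda$ or $W=\mathbf 1$, define
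$$
I_j(W;\lambda,z,r)=\int\nu(dx)\,e^{\lambda\Delta(x)}\int_{-\infty}^\infty dw\,e^{-\lambda w}\,h_{j-1}(\lambda+x,z,w)\,W(\Delta(x)+r-w).
$$

Given the clone of the initial cell, the times and increments of the mutants that it produces form a Poisson process with intensity $u_{k-j+1}e^{\lambda s}W^\lambda(s)\,ds\,\nu(dx)$, and these mutants found independent families. At time $T_j(\lambda,z)+r$, the family founded at $(s,x)$ has age $T_{j-1}(\lambda+x,z)+w$, where $w=\Delta(x)+r-s$. The exponential formula for Poisson processes gives
\begin{equation}\label{rec}
1-h_j(\lambda,z,r)=E\exp\bigl(-u_{k-j+1}e^{\lambda r}I_j(W^\lambda;\lambda,z,r)\bigr),\qquad1\le j<k.
\end{equation}
The same reasoning applied to the type-0 cells gives
\begin{equation}\label{top}
E\exp\bigl(-e^{-z}Z_k(T_k(\lambda_0,z)+r)\bigr)=\exp\bigl(-u_1V_0e^{\lambda_0r}I_k(\mathbf 1;\lambda_0,z,r)\bigr).
\end{equation}

\begin{lemma}\label{Ldom}
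There is a constant $K$ such that for $1\le j\le k$, $\lambda\ge\lambda_0$, $z\ge0$ and $r\in\mathbb R$,
$$
h_{j-1}(\lambda,z,r)\le K\min(1,e^{\lambda r})\qquad\text{and}\qquad EI_j(W;\lambda,z,r)\le K.
$$
\end{lemma}

\begin{proof}
Since $1-e^{-y}\le\min(1,y)$, we have $h_0\le\min(1,e^{\lambda r})$. For the same reason, \eqref{rec} turns a bound on $EI_j$ into the required bound on $h_j$. It remains to deduce a bound on $EI_j$ from the bound on $h_{j-1}$, allowing $K$ to increase at each of the finitely many steps.

For $x\ge\delta$, the bound on $h_{j-1}$ gives
\begin{equation}\label{dom}
e^{-\lambda w}h_{j-1}(\lambda+x,z,w)\le K\min(e^{-\lambda_0w},e^{\delta w}).
\end{equation}
The right side has integral $K'=K(1/\lambda_0+1/\delta)$, and $EW(s)\le1$. Hence $x\ge\delta$ contributes at most $K'$ to $EI_j$. Next,
$$
e^{\lambda\Delta(x)}\int e^{-\lambda w}h_{j-1}(\lambda+x,z,w)\,dw
=e^{\lambda T_j(\lambda,z)}\int_0^\infty e^{-\lambda s}\Bigl(1-E\exp\bigl(-e^{-z}Y^{\lambda+x}_{j-1}(s)\bigr)\Bigr)ds,
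$$
and the right side is nondecreasing in $x$ by monotonicity. Comparing with $x=\delta$, we see that
\begin{equation}\label{small}
\text{the range $x<\delta$ contributes at most $K'e^{\lambda\Delta(\delta)}$ to $EI_j$.}
\end{equation}
By \eqref{onestep}, $\lambda\Delta(\delta)\le H(\delta)$, which completes the proof.
\end{proof}

\begin{lemma}\label{Lstep}
Suppose that $\nu(\{b\})=0$, $1\le j\le k$, $\lambda_0\le\ell_n\to\lambda<\infty$, $z_n\to\infty$ and $r_n\to r\in\mathbb R$. Suppose that for each $w\ne0$,
$$
h_{j-1}(\ell_n+x_n,z_n,w)\to f(w)\quad\text{whenever }x_n\to b.
$$
Let $W_n=W^{\ell_n}$ or $W_n=\mathbf 1$. Then
$$
E\Bigl|I_j(W_n;\ell_n,z_n,r_n)-W_n(\infty)\int_{-\infty}^\infty e^{-\lambda w}f(w)\,dw\Bigr|\to0.
$$
\end{lemma}

\begin{proof}
By \eqref{small} and Lemma \ref{Ltilt}(a), we may discard $x<\delta$. In what remains, replace $W_n(\Delta_n(x)+r_n-w)$ by $W_n(\infty)$. By \eqref{var} and \eqref{dom}, the expected error is at most
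$$
C\int dw\,\min(e^{-\lambda_0w},e^{\delta w})\int\nu_n(dx)\,\min\bigl(1,e^{-\lambda_0(\Delta_n(x)+r_n-w)/2}\bigr).
$$
This tends to 0 by Lemma \ref{Ltilt}(b) and dominated convergence. We are left with $W_n(\infty)$, which has mean 1, multiplied by
$$
\int dw\,e^{-\ell_nw}\int_{[\delta,\infty)}\nu_n(dx)\,h_{j-1}(\ell_n+x,z_n,w).
$$
Since $X_n\to b$ in probability, the inner integral tends to $f(w)$ for $w\ne0$. Dominated convergence, justified by \eqref{dom}, finishes the proof.
\end{proof}

\section{Proofs for bounded distributions}\label{bdd}

\begin{proof}[Proof of Theorem \ref{Tbdd}]
(i) The substitution $y=Be^{\lambda_iw}(\lambda_i+b_0)/\lambda_i$ and the identity $\int_0^\infty y^{-a}(1+y)^{-1}dy=\pi/\sin\pi a$, valid for $0<a<1$, give
\begin{equation}\label{beta}
\int_{-\infty}^\infty e^{-\lambda_{i-1}w}\psi_{\lambda_i}(Be^{\lambda_iw})\,dw=c_{h,i}B^{\lambda_{i-1}/\lambda_i}\qquad(B>0).
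\end{equation}
Let $B_0=1$ and $B_j=u_ic_{h,i}B_{j-1}^{\lambda_{i-1}/\lambda_i}$, where $i=k-j+1$. Then $B_k=A_k$. We claim that for $0\le j<k$,
\begin{equation}\label{claim}
h_j(\ell_n,z_n,r_n)\to\psi_{\lambda_{k-j}}\bigl(B_je^{\lambda_{k-j}r}\bigr)\quad\text{if }\ell_n\to\lambda_{k-j},\ z_n\to\infty,\ r_n\to r.
\end{equation}
For $j=0$ we have $e^{-z}Y^\lambda(z/\lambda+r)=e^{\lambda r}W^\lambda(z/\lambda+r)$, so the claim follows from \eqref{var} and \eqref{psi}. If it holds for $j-1$, then Lemma \ref{Lstep} applies with $\lambda=\lambda_{i-1}$ and $f(w)=\psi_{\lambda_i}(B_{j-1}e^{\lambda_iw})$. By \eqref{rec} and \eqref{beta},
$$
1-h_j(\ell_n,z_n,r_n)=E\exp\bigl(-B_je^{\lambda_{i-1}r}W^{\ell_n}(\infty)\bigr)+o(1),
$$
and \eqref{psi} gives \eqref{claim} for $j$.

The same step with $j=k$ and $W_n=\mathbf 1$ shows that \eqref{top} tends to $\exp(-V_0A_ke^{\lambda_0r})$ along any sequences $z_n\to\infty$ and $r_n\to r$. Given $\theta>0$ and $t_n\to\infty$, take $z_n=L_k(t_n)-\log\theta$ and $r_n=t_n-T_k(\lambda_0,z_n)$. By \eqref{slope}, $r_n\to(\log\theta)/\lambda_k$, and (i) follows.

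(ii) Integrating over the times and increments of the $k$ mutations gives
$$
e^{-\lambda_kt}EZ_k(t)=V_0u_1\cdots u_k\int\nu(dx_1)\cdots\nu(dx_k)\int_{0<s_1<\dots<s_k<t}\prod_{i=1}^ke^{-bs_i}e^{-(b-x_i)(t-s_i)}\,ds_i.
$$
This is bounded in $t$, and by dominated convergence the part with some $x_i<b$ tends to 0. So it suffices to consider the number $Z_k'(t)$ of type-$k$ cells all of whose increments equal $b$. These cells have growth rate $\lambda_k$. Thus $e^{-\lambda_kt}Z_k'(t)$ is a submartingale bounded in $L^1$, and it converges almost surely to a limit with finite mean. The type-0 cells, and every surviving clone, produce infinitely many mutants with increment $b$. Hence some clone counted by $Z_k'$ has a positive martingale limit, and the limit of $e^{-\lambda_kt}Z_k'(t)$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tnorm}]
The function $G$ is concave and increasing with $G(0)=0$. Consequently, for $v,v'$ in a compact subset of $(0,\infty)$,
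\begin{equation}\label{Glip}
G(vz)\le CG(z),\qquad|G(vz)-G(v'z)|\le C|v-v'|\,G(z).
\end{equation}
Let $\eta=G(z)^2/z$ and
$$
S_j(\lambda,z)=\frac z{\lambda+jb}+\sum_{i=0}^{j-1}\frac1{\lambda+ib}\,G\Bigl(\frac{(\lambda+ib)z}{(\lambda+jb)^2}\Bigr).
$$
We show by induction that $T_j=S_j+O(\eta)$, uniformly for $z\ge1$ and $\lambda$ in compact subsets of $(0,\infty)$. For $j=0$ there is equality.

For $j\ge1$ put $\mu=\lambda+jb$, $s=\lambda z/\mu^2$ and $y=b-x$. Note that $S_j(\lambda,z)=S_{j-1}(\lambda+b,z)+G(s)/\lambda$. By \eqref{Glip}, uniformly in $0\le y\le b$,
$$
S_{j-1}(\lambda+x,z)-S_{j-1}(\lambda+b,z)=\frac{sy}\lambda+\frac{zy^2}{\mu^2(\mu-y)}+O(yG(z)).
$$
For any $\ep>0$ we have $yG(z)\le\ep zy^2+\eta/\ep$. Taking $\ep$ small and using the induction hypothesis, we get
$$
-C\eta\le T_{j-1}(\lambda+x,z)-S_{j-1}(\lambda+b,z)-sy/\lambda\le C\eta+Czy^2.
$$
Insert this in \eqref{clock}, and let $\tilde E$ denote expectation under the probability measure $\tilde P(dx)=e^{G(s)-sy}\nu(dx)$. By Jensen's inequality,
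$$
-C\eta\le T_j(\lambda,z)-S_j(\lambda,z)\le C\eta-\lambda^{-1}\log\tilde Ee^{-C\lambda zy^2}\le C\eta+Cz\tilde Ey^2.
$$
Since $\tilde P(sy>G(s)+v)\le e^{-v}$, we have $z\tilde Ey^2\le Cz(G(s)+1)^2/s^2\le C\eta$. This completes the induction.

Now take $z=L_k(t)$, which is asymptotic to $\lambda_kt$ by Lemma \ref{Lclock}. We have shown that
$$
z=\lambda_kt-\sum_{i=0}^{k-1}\frac{\lambda_k}{\lambda_i}\,G\Bigl(\frac{\lambda_iz}{\lambda_k^2}\Bigr)+O\Bigl(\frac{G(t)^2}t\Bigr).
$$
In particular $z/t-\lambda_k=O(G(t)/t)$. By \eqref{Glip}, replacing $z$ by $\lambda_kt$ in the sum changes it by $O(G(t)^2/t)$.
\end{proof}

\section{Proofs for unbounded distributions}\label{unb}

The first step is to show that a family with a large growth rate reaches its target at an almost deterministic time, however large the target is.

\begin{lemma}\label{Lfast}
Let $0\le j<k$. As $\lambda\to\infty$, uniformly in $z\ge0$, $h_j(\lambda,z,r)$ tends to 0 if $r<0$ and to 1 if $r>0$.
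\end{lemma}

\begin{proof}
For $r<0$ this follows from Lemma \ref{Ldom}. Let $r>0$ and $\underline W^\lambda=\inf_{s\ge0}W^\lambda(s)$. With probability $\lambda/(\lambda+b_0)$, which tends to 1, the clone contains a Yule process of rate $\lambda$. The corresponding infimum for a Yule process is almost surely positive, and by time scaling its law does not depend on $\lambda$. Hence $e^{\lambda r/2}\underline W^\lambda\to\infty$ in probability. Since $1-h_0\le E\exp(-e^{\lambda r}\underline W^\lambda)$, the case $j=0$ follows.

Assume the result for $j-1$. By bounded convergence, for all large $\lambda$,
$$
\int_{r/4}^{r/2}h_{j-1}(\lambda+x,z,w)\,dw\ge r/8\qquad\text{for all }x,z\ge0.
$$
The probability measure $e^{\lambda\Delta(x)}\nu(dx)$ gives mass at most $e^{-\lambda r/2}$ to $\{\Delta<-r/2\}$. Outside this set, $\Delta(x)+r-w\ge0$ for $w\le r/2$. Therefore
$$
e^{\lambda r}I_j(W^\lambda;\lambda,z,r)\ge(1-e^{-\lambda r/2})\,\frac r8\,e^{\lambda r/2}\,\underline W^\lambda .
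$$
The right side does not depend on $z$ and tends to $\infty$ in probability. Now use \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tunb}]
By Lemma \ref{Lfast}, we can apply Lemma \ref{Lstep} with $j=k$, $\ell_n=\lambda_0$ and $f$ the indicator of $(0,\infty)$. This gives
\begin{equation}\label{Ilim}
I_k(\mathbf 1;\lambda_0,z_n,r_n)\to1/\lambda_0\qquad\text{if }z_n\to\infty,\ r_n\to r.
\end{equation}
Fix $y$ and let $Q_t=e^{-L_k(t+y)}Z_k(t)$. For $\theta>0$, use \eqref{top} with $z=L_k(t+y)-\log\theta$ and $r=t-T_k(\lambda_0,z)$. By \eqref{slope}, $r\to-y$. Hence $Ee^{-\theta Q_t}$ converges to the right side of \eqref{gumbel}, whatever the value of $\theta$. Since
$$
Ee^{-\theta Q_t}-e^{-\theta}\le P(Q_t\le1)\le e^\theta Ee^{-\theta Q_t},
$$
letting $\theta\to\infty$ on the left and $\theta\to0$ on the right proves \eqref{gumbel}.

For the almost sure statement, let $r_n=(2/\lambda_0)\log n$ and $z_n^\pm=L_k(n\pm r_n)$. The function $I_k(\mathbf 1;\lambda_0,z,r)$ is at most $K$ and is nondecreasing in $r$. By \eqref{Ilim} it is at least $1/(2\lambda_0)$ when $r\ge0$ and $z$ is large. So \eqref{top} and Markov's inequality give, for large $n$,
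$$
P(\log Z_k(n)\le z_n^-)\le Ce^{-cn^2},\qquad P(\log Z_k(n)\ge z_n^+)\le Cn^{-2}.
$$
Suppose that $Z_k\ge N$ at a stopping time. By Chebyshev's inequality, with conditional probability at least $1-4/(pN)$, at least $pN/2$ of these cells are immortal, and then $Z_k\ge pN/2$ at all later times. Put $D=\log(2/p)$, and recall that $L_k(t)\ge\lambda_0t$. It follows that
$$
P\Bigl(\inf_{t\ge n}\log Z_k(t)<z_n^--D\Bigr)\quad\text{and}\quad P\Bigl(\sup_{t\le n}\log Z_k(t)>z_n^++D\Bigr)
$$
are summable in $n$. Almost surely, then, $z_n^--D\le\log Z_k(t)\le z_{n+1}^++D$ for all large $n$ and $t\in[n,n+1]$. By Lemma \ref{Lclock}, $T_k(\lambda_0,\cdot)$ is increasing and Lipschitz. Applying it to these bounds finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ciff}]
Sufficiency is Theorem \ref{Tbdd}(i). If $\nu(\{b\})>0$, then any limit law of $Z_k(t)/N(t)$ on $(0,\infty)$ is that of a constant multiple of the limit in Theorem \ref{Tbdd}(ii). It has finite mean, so it is not stable with index less than 1. If $b=\infty$ and $Z_k(t)/N(t)$ has a limit law on $(0,\infty)$, then $N(t)\to\infty$, and \eqref{slope} shows that $T_k(\lambda_0,\log Z_k(t))-T_k(\lambda_0,\log N(t))\to0$ in probability. This is impossible, because the limit in \eqref{gumbel} is nondegenerate.
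\end{proof}

To evaluate $L_k$ we compare \eqref{clock} with an optimization problem. Let
\begin{equation}\label{Udef}
U_j(\lambda,z)=\inf_{x_1,\dots,x_j\ge0}\Bigl\{\sum_{i=1}^j\frac{H(x_i)}{\ell_{i-1}}+\frac z{\ell_j}\Bigr\},\qquad\ell_i=\lambda+x_1+\dots+x_i.
\end{equation}

\begin{lemma}\label{Lvar}
For $0<\kappa<1$,
$$
\kappa U_j(\lambda,z)-\frac j\lambda\log\frac1{1-\kappa}\le T_j(\lambda,z)\le U_j(\lambda,z).
$$
\end{lemma}

\begin{proof}
We have $U_0=T_0$ and $U_j(\lambda,z)=\inf_x\{H(x)/\lambda+U_{j-1}(\lambda+x,z)\}$, so the upper bound follows from \eqref{onestep}. The lower bound for $j-1$ gives
$$
\lambda T_{j-1}(\lambda+X,z)\ge\kappa\lambda U_j(\lambda,z)-\kappa H(X)-(j-1)\log\frac1{1-\kappa}.
$$
Insert this in \eqref{clock} and use \eqref{Hmom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tconj}]
By Lemma \ref{Lvar}, $U_k(\lambda_0,z)\sim T_k(\lambda_0,z)\to\infty$ as $z\to\infty$. Consider any $x_1,\dots,x_k$ in \eqref{Udef}, with $\lambda=\lambda_0$. Call the expression in braces $t$, and write its $k+1$ terms as $\sigma_1t,\dots,\sigma_{k+1}t$, so that $\sum\sigma_i=1$. Define $f_0=\lambda_0$ and $f_i=(\sigma_if_{i-1}/\gamma)^{1/\alpha}$.

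For each $\ep>0$ there is a $C_\ep$ with $|x-(H(x)/\gamma)^{1/\alpha}|\le\ep H(x)^{1/\alpha}+C_\ep$ for all $x\ge0$. Also $H(x_i)=\sigma_it\ell_{i-1}$, $q(i)-1=q(i-1)/\alpha$, and $q(i)>q(i-1)$. Induction on $i$ therefore gives
$$
\ell_i=(f_i+o(1))\,t^{q(i)-1}\qquad\text{as }t\to\infty,
$$
uniformly in the choice of the $x_i$. Hence $z=\sigma_{k+1}t\ell_k=(\sigma_{k+1}f_k+o(1))\,t^{q(k)}$. Now
$$
\sigma_{k+1}f_k=\lambda_0^{\alpha^{-k}}\gamma^{1-q(k)}\prod_{j=0}^k\sigma_{k+1-j}^{\alpha^{-j}}.
$$
By the weighted arithmetic-geometric mean inequality, this has maximum $c_k$, attained at $\sigma_{k+1-j}=\alpha^{-j}/q(k)$. Thus $U_k(\lambda_0,z)\ge(1+o(1))(z/c_k)^{1/q(k)}$.

Conversely, let $t=(z/c_k)^{1/q(k)}$, take the maximizing $\sigma$, and choose $x_i=f_it^{q(i)-1}$. The $k+1$ terms in \eqref{Udef} are then asymptotic to $\sigma_1t,\dots,\sigma_{k+1}t$. So $T_k(\lambda_0,z)\sim(z/c_k)^{1/q(k)}$, that is,
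$$
L_k(t)\sim c_kt^{q(k)}.
$$
The almost sure limit now follows from Theorem \ref{Tunb}.

The function $L_k$ is convex, so its one-sided derivatives at $t$ lie between the slopes of its chords over $[(1-\ep)t,t]$ and $[t,(1+\ep)t]$. They are therefore asymptotic to $q(k)c_kt^{q(k)-1}$. Thus $L_k(t+y)-L_k(t)=(y+o(1))q(k)c_kt^{q(k)-1}$, and \eqref{gumbel} gives the convergence to $\xi$.

Finally let $H(x)=\gamma x$, so that $H(x_i)/\ell_{i-1}=\gamma\ell_i/\ell_{i-1}-\gamma$. The arithmetic-geometric mean inequality gives
$$
U_{k-1}(\ell,z)\ge k(\gamma^{k-1}z/\ell)^{1/k}-(k-1)\gamma,
$$
with equality when $z\ge\gamma\ell$. Since $U_{k-1}(\ell,z)\le z/\ell$, Lemma \ref{Lvar} with $\kappa=1-1/z$ shows that $0\le U_{k-1}(\ell,z)-T_{k-1}(\ell,z)\le C(\log z)/\ell$ for $z\ge2$. Put $s=(\gamma^kz/\lambda_0)^{1/(k+1)}$ and substitute $\lambda_0+x=\lambda_0sv/\gamma$ in \eqref{clock}. We obtain
$$
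e^{-\lambda_0T_k(\lambda_0,z)}=\lambda_0s\,e^{k\gamma\lambda_0}\int_{\gamma/s}^\infty\exp\bigl(-\lambda_0s(v+kv^{-1/k})+R_s(v)\bigr)\,dv,
$$
where, as $s\to\infty$, $R_s\le C\log s$ everywhere and $R_s\to0$ uniformly on $[1/2,2]$. The convex function $v+kv^{-1/k}$ has minimum $k+1$ at $v=1$, where its second derivative is $(k+1)/k$. The range outside $[1/2,2]$ is negligible, and Laplace's method yields
$$
T_k(\lambda_0,z)=(k+1)s-k\gamma-\frac1{2\lambda_0}\log\frac{2\pi k\lambda_0s}{k+1}+o(1).
$$
Setting this equal to $t$ gives $s\sim t/(k+1)$, and solving for $z=\lambda_0s^{k+1}/\gamma^k$ gives \eqref{expcase}.
\end{proof}

\section{Proofs for the total population}\label{tot}

We begin by checking that $\rho$ and $\Theta$ are regular even when $\nu$ is not. Note that $0<\rho(w)<\infty$.

\begin{lemma}\label{Lrho}
(a) If $1\le w\le w'$, then $\rho(w')/w'\le\rho(w)/w$ and $\rho(w)\le e^{w'-w}\rho(w')$.

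(b) $\Theta(y)=O(y^2)$, and $\Theta(y')\sim\Theta(y)$ whenever $y'\sim y\to\infty$.

(c) For $\ell\ge e$ and $x>0$,
$$
\ell\,\bigl[\Theta(\log(\ell+x))-\Theta(\log\ell)\bigr]\le\log\ell+H(x)+2.
$$
\end{lemma}

\begin{proof}
(a) The ratio $\rho(w)/w$ is the infimum of $(1+H(x)/w)/x$ over a set that grows with $w$, which gives the first inequality. For the second, if $x$ is admissible for $w'$, then $xe^{w-w'}$ is admissible for $w$, and $H$ is nondecreasing.

(b) The ratio $2\Theta(y)/(y^2-1)$ is the average of $\rho(w)/w$ over $[1,y]$ with weight $w$. By (a) it is nonincreasing in $y$. Since $\Theta$ is increasing, both assertions follow.

(c) For $l\ge\ell$, the choice $\min(l,x)$ shows that $\rho(\log l)\le(\log l+H(x))/\min(l,x)$. So the left side of (c) is at most
$$
\int_\ell^{\ell+x}\bigl(\log\ell+H(x)+\log(l/\ell)\bigr)\,\omega(dl),\qquad\omega(dl)=\frac{\ell\,dl}{l\min(l,x)}.
$$
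If $x\le\ell$, the mass of $\omega$ on $[\ell,\ell+x]$ is clearly at most 1. If $x>\ell$, splitting at $l=x$ bounds it by $1-\ell/x+\ell^2/x^2\le1$. Finally, using $1/\min(l,x)\le1/l+1/x$,
$$
\int_\ell^{\ell+x}\log(l/\ell)\,\omega(dl)\le\int_1^\infty\frac{\log v}{v^2}\,dv+\sup_{v\ge1}\frac{\log v}v\le2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ttot}]
\emph{Lower bound and explosion.} Fix $0<\ep<1/4$ and a large $\ell_1$. Given $\ell_n$, put $w_n=\log(\ep\ell_n)$, choose $0<x_n\le\ep\ell_n$ with
$$
w_n+H(x_n)\le e^\ep\rho(w_n)x_n,
$$
and let $\ell_{n+1}=\ell_n+x_n$. By Lemma \ref{Lrho}(a), $x_n\ge e^{-\ep}/\rho(1)$, so $\ell_n\ge cn$.

The type-0 cells, and every surviving clone, produce immortal mutants with increments at least $\delta$. Hence an immortal mutant with growth rate at least $\ell_1$ is born at some finite time $\tau_1$. Suppose that an immortal mutant with growth rate at least $\ell_n$ is born at time $\tau_n$. By thinning, its clone contains a Yule process $\mathcal Y_n$ of rate $\ell_n$. Each cell of $\mathcal Y_n$ produces immortal mutants with increment at least $x_n$ at a rate no smaller than
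$$
m_n=p\,e^{-H(x_n)}\inf_iu_i.
$$
Thin these to rate exactly $m_n$, and let $\tau_{n+1}=\tau_n+\eta_n$ be the birth time of the first one. The $\eta_n$ are independent. The function $Q(s)=P(\eta_n>s)$ solves $Q'=\ell_nQ^2-(\ell_n+m_n)Q$ with $Q(0)=1$, so
$$
P(\eta_n>s)=\frac{\ell_n+m_n}{\ell_n+m_ne^{(\ell_n+m_n)s}}\le(1+\ell_n/m_n)e^{-\ell_ns}.
$$
Thus $\zeta_n=(\ell_n\eta_n-\log(1+\ell_n/m_n))^+$ satisfies $P(\zeta_n>v)\le e^{-v}$. In particular $E\zeta_n\le1$, and since $\sum\ell_n^{-2}<\infty$, the series $\sum(\zeta_n-E\zeta_n)/\ell_n$ converges almost surely. If $\ell_1$ is large enough, then
$$
\frac{1+\log(1+\ell_n/m_n)}{\ell_n}\le e^\ep\,\frac{w_n+H(x_n)}{\ell_n}\le e^{2\ep}\rho(w_n)\frac{x_n}{\ell_n}\le e^{4\ep}\int_{w_n}^{w_{n+1}}\rho(w)\,dw.
$$
The last step uses Lemma \ref{Lrho}(a) and $e^{-\ep}x_n/\ell_n\le w_{n+1}-w_n\le\ep$. Summing, we find an almost surely finite $M$ such that
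$$
\tau_n+1\le e^{4\ep}\Theta(w_n)+M\qquad\text{for all }n.
$$

If $\Theta(\infty)<\infty$, infinitely many immortal mutants are born in a bounded time interval, so $Z(t)=\infty$ for all large $t$.

Assume from now on that $\Theta(\infty)=\infty$. We have $P(\mathcal Y_n(1)\le e^{\ell_n/2})\le e^{-\ell_n/2}$, which is summable. So almost surely, for all large $n$ and all $t\ge\tau_n+1$,
$$
\log\log Z(t)\ge\log(\ell_n/2)\ge w_{n+1}.
$$
For large $t$, take the largest $n$ with $e^{4\ep}\Theta(w_n)+M\le t$. Then $\Theta(\log\log Z(t))\ge\Theta(w_{n+1})\ge e^{-4\ep}(t-M)$. Letting $\ep\downarrow0$ gives the lower bound.

\emph{Upper bound.} Fix $0<\kappa<1$, let $u=\sup_iu_i$, and choose $\Lambda\ge\max(a_0,e)$ so large that
\begin{equation}\label{Lambda}
ue^2\Lambda^{\kappa-1}/(1-\kappa)^2\le1/2.
\end{equation}
By monotonicity, we may assume that all mutation rates equal $u$, that $Z_0(t)=V_0e^{\Lambda t}$, and that each clone is a Yule process whose rate is $\Lambda$ plus the sum of its increments.

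Put $\Phi(\ell)=\kappa^2\Theta(\log\ell)$ and let $D>\Phi(\Lambda)$. Call a clone founded at time $s$ with rate $\ell$ \emph{early} if $s+D\le\Phi(\ell)$. Give each clone the weight
$$
F(\ell,s)=\exp\bigl(-\kappa^{-1}\ell\,(s+D-\Phi(\ell))^+\bigr),
$$
so that early clones have weight 1. If $(\ell,s)$ is not early, Lemma \ref{Lrho}(c) gives, for $x>0$ and $r\ge0$,
\begin{align*}
F(\ell+x,s+r)&\le\exp\bigl(-\kappa^{-1}\ell\,(s+r+D-\Phi(\ell+x))\bigr)\\
&\le F(\ell,s)\,e^{-\ell r/\kappa}\,e^2\ell^\kappa e^{\kappa H(x)}.
\end{align*}
By \eqref{Hmom} and \eqref{Lambda}, the expected total weight of the clones founded directly by this clone is
$$
u\int_0^\infty e^{\ell r}EF(\ell+X,s+r)\,dr\le\frac{ue^2\ell^{\kappa-1}}{(1-\kappa)^2}F(\ell,s)\le\frac12F(\ell,s).
$$
The same computation applies to the type-0 cells, with $(\ell,s)=(\Lambda,0)$ and an extra factor $V_0$. So the type-$k$ clones with no early strict ancestor have expected total weight at most $2^{-k}V_0F(\Lambda,0)$. Summing over $k\ge1$, the event $\Omega_D$ that no clone is early has probability at least $1-V_0F(\Lambda,0)$. This tends to 1 as $D\to\infty$.

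On $\Omega_D$, every cell alive at time $n$ has rate at most $R_n=\Phi^{-1}(n+D)$, which is finite because $\Theta(\infty)=\infty$. Rates increase along lineages, so the expected number of type-$k$ cells at time $n$ with rate at most $R_n$ is no more than $V_0e^{nR_n}(un)^k/k!$. Hence $E(Z(n);\Omega_D)\le V_0e^{n(R_n+u)}$. By Markov's inequality and the Borel-Cantelli lemma, almost surely on $\Omega_D$, every $Z(n)$ is finite and $\log Z(n)\le n(R_n+u+1)$ for large $n$.

Lemma \ref{Lrho}(b) gives $\log R_n\ge c\sqrt n$, so $\log\log Z(n)\le(1+o(1))\log R_n$. By the same lemma,
$$
\Theta(\log\log Z(n))\le(1+o(1))\,\Theta(\log R_n)=(1+o(1))\,n/\kappa^2.
$$
The dominating process increases with $t$, so the bound extends to real times. Let $D\to\infty$ and then $\kappa\uparrow1$.
\end{proof}

\section{Discussion}\label{disc}

The limiting behavior of a fixed generation of mutants falls into one of three classes. An atom at the largest increment gives exponential growth with a random prefactor of finite mean. Any other bounded distribution gives a stable law of index $\lambda_0/\lambda_k$. Any unbounded distribution gives a Gumbel time shift. In the last two classes, all finer features of $\nu$ are absorbed by the deterministic curve $L_k$. Lemma \ref{Ltilt} explains why: without an atom at $b$, the mutants that matter are born late, when their parent population is already growing exponentially.

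The deterministic approximation of the type-0 cells is not needed for these two limit laws. If $Z_0$ is a birth and death process started from one cell, use Lemma \ref{Lstep} with $W_n=W^{\lambda_0}$ in the last step. The limits in Theorem \ref{Tbdd}(i) and \eqref{gumbel} then hold with $V_0$ replaced by $W^{\lambda_0}(\infty)$ and an expectation taken on the right.

DFLMM contrasted exponential growth for bounded increments with super-exponential growth for unbounded ones. Our results confirm this for each generation and every distribution. For the whole tumor, with mutation rates bounded above and below, the division is different. Growth is always super-exponential, and the tail of $\nu$ decides whether the population stays finite. Theorem \ref{Ttot} is a first order result, and we have not determined the fluctuations of the total population.

\section*{References}
\frenchspacing

\mn Athreya, K.B., and Ney, P.E. (1972) {\it Branching Processes.} Springer.

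\mn Bocharov, S., and Harris, S.C. (2014) Branching random walk in an inhomogeneous breeding potential. In {\it S\'eminaire de Probabilit\'es XLVI.} Springer. arXiv:1302.4084.

\mn Darling, D.A. (1952) The influence of the maximum term in the addition of independent random variables. {\it Trans. Amer. Math. Soc.} 73, 95--107.

\mn Dereich, S., Mailler, C., and M\"orters, P. (2017) Nonextensive condensation in reinforced branching processes. {\it Ann. Appl. Probab.} 27, 2539--2568.

\mn Durrett, R. (2015) {\it Branching Process Models of Cancer.} Springer.

\mn Durrett, R., Foo, J., Leder, K., Mayberry, J., and Michor, F. (2010) Evolutionary dynamics of tumor progression with random fitness values. {\it Theor. Pop. Biol.} 78, 54--66. Theorem numbers refer to arXiv:1003.1927.

\mn Durrett, R., Foo, J., Leder, K., Mayberry, J., and Michor, F. (2011) Intratumor heterogeneity in evolutionary models of tumor progression. {\it Genetics} 188, 461--477.

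\mn Durrett, R., and Moseley, S. (2010) Evolution of resistance and progression to disease during clonal expansion of cancer. {\it Theor. Pop. Biol.} 77, 42--48.

\mn Foo, J., Leder, K., and Zhu, J. (2014) Escape times for branching processes with random mutational fitness effects. {\it Stoch. Proc. Appl.} 124, 3661--3697.

\mn Mailler, C., M\"orters, P., and Senkevich, A. (2021) Competing growth processes with random growth rates and random birth times. {\it Stoch. Proc. Appl.} 135, 183--226.

\mn Nicholson, M.D., Cheek, D., and Antal, T. (2023) Sequential mutations in exponentially growing populations. {\it PLoS Comput. Biol.} 19, e1011289.

\mn Orr, H.A. (2003) The distribution of fitness effects among beneficial mutations. {\it Genetics} 163, 1519--1526.

\mn Park, S.-C., Krug, J., Touzo, L., and M\"orters, P. (2023) Branching with selection and mutation I: Mutant fitness of Fr\'echet type. {\it J. Stat. Phys.} 190. arXiv:2212.02631.

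\mn Rokyta, D.R., Beisel, C.J., Joyce, P., Ferris, M.T., Burch, C.L., and Wichman, H.A. (2008) Beneficial fitness effects are not exponential for two viruses. {\it J. Mol. Evol.} 67, 368--376.

\mn Ruelle, D. (1987) A mathematical reformulation of Derrida's REM and GREM. {\it Comm. Math. Phys.} 108, 225--239.

\end{document}
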